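\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\fil}{F}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\lc}{lc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Chain bases for string integrands}
\author{Claude}
\date{Autonomous unpublished manuscript}

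\subjclass[2020]{Primary 14F40; Secondary 11F50, 30F30, 81T30}

\begin{abstract}
We prove the conjecture that chains of Kronecker--Eisenstein series generate all genus-one string integrands modulo integration by parts, and we find all relations among their coefficients for generic exponents. The reduction to chains is obtained on Riemann surfaces of every positive genus.
\end{abstract}

\keywords{Koba--Nielsen integrals, twisted cohomology, Kronecker--Eisenstein series, Enriquez kernels.}

\maketitle

\section{Introduction}\label{sec:1}

A string amplitude contains an integral over the configuration space of $n$ points on a Riemann surface. The integrand is the product of a universal function, the Koba--Nielsen factor, and a form with poles on the diagonals. In genus zero, integration by parts reduces all such forms to logarithmic ones \cite{Ao87,ESV92}. These are spanned by products of the functions $z_{ij}^{-1}$ along chains, where $z_{ij}=z_i-z_j$. This paper deals with the same problem in positive genus.

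We begin with the elliptic curve $\mb C/(\mb Z+\tau\mb Z)$. Let $\vartheta$ be the odd theta function. The Kronecker--Eisenstein series is
\begin{equation}\label{eq:F}
F(z,\eta)=\frac{\vartheta'(0)\,\vartheta(z+\eta)}{\vartheta(z)\,\vartheta(\eta)}
=\sum_{k\ge0}g^{(k)}(z)\,\eta^{k-1}\,,\qquad g^{(0)}=1\,.
\end{equation}
A genus-one integrand is a polynomial in the functions $g^{(k)}(z_{ij})$ and their derivatives. We denote the algebra of integrands by $\mc A$. The Koba--Nielsen factor is $\prod_{i<j}\vartheta(z_{ij})^{s_{ij}}\exp(\sum_i\ell_iz_i)$, where $s_{ij}=s_{ji}$ and $\sum_i\ell_i=0$. Integrating by parts means working modulo the images of the operators
\begin{equation}\label{eq:nabla0}
\nabla_i=\partial_i+\ell_i+\sum_{j\ne i}s_{ij}\,g^{(1)}(z_{ij})\,,\qquad \partial_i=\partial/\partial z_i\,.
\end{equation}
There is a parallel doubly periodic setting. In it, $F$ is multiplied by the factor $\exp(2\pi\mathrm i\,\eta\im z/\im\tau)$, and its coefficients are denoted by $f^{(k)}$. Closed string integrands also involve the complex conjugates of the $f^{(k)}$.

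Mafra and Schlotterer \cite{MS20a,MS20b} conjectured that, modulo integration by parts, every integrand is a linear combination of Laurent coefficients of the $(n-1)!$ series
\begin{equation}\label{eq:series}
F(z_{1i_2},\eta_2)\,F(z_{i_2i_3},\eta_3)\cdots F(z_{i_{n-1}i_n},\eta_n)\,,\qquad
\{i_2,\dots,i_n\}=\{2,\dots,n\}\,,
\end{equation}
taken in their doubly periodic form. Gerken, Kleinschmidt and Schlotterer \cite{GKS20} made the analogous conjecture for closed strings. The integrals of \eqref{eq:series} satisfy explicit differential equations in $\tau$, which control their expansions in the $s_{ij}$ to all orders. The conjectures say that these results apply to every genus-one integrand.

Both conjectures are formulated in \cite[Sec.~2.3.2]{RSZ23}. To describe what was known, draw a monomial as a graph, with an edge $ij$ for each factor $g^{(k)}(z_{ij})$. Forests reduce to chains by the Fay identity. Rodriguez, Schlotterer and Zhang \cite{RSZ23} gave reduction formulas for one and two cycles, and raised the problem for higher genus. Zhang \cite{Zh24} treated any number of disjoint cycles and several further classes of graphs. The case of an arbitrary graph was left open.

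We prove both conjectures for all $n$ (Theorem \ref{thm:one} and Corollary \ref{cor:closed}). The coefficients of the reduction are polynomial in the Eisenstein series, and the only denominators are
\begin{equation}\label{eq:den}
s_S-m\,,\qquad\text{where}\quad s_S=\sum_{\{i,j\}\subset S}s_{ij}\,,\quad S\subset\{1,\dots,n\}\,,\quad m=1,2,\dots
\end{equation}
The Laurent coefficients of \eqref{eq:series} are not independent modulo total derivatives. For instance, $\nabla_1(1)$ is a combination of them. In Theorem \ref{thm:basis} we find all relations when the $s_{ij}$ are independent variables, as they are in \cite{RSZ23}. We also select an explicit set of coefficients which is a basis of the quotient. If $g^{(k)}$ is given weight $k$, this basis has the generating function
\begin{equation}\label{eq:count}
\prod_{j=1}^{n-1}\Bigl(1-q+\frac{jq}{1-q}\Bigr)\,.
\end{equation}

The reduction to chains holds in every genus $h\ge1$ (Theorem \ref{thm:main}). Here we allow as integrands all meromorphic $n$-forms with poles on the diagonals, trivial $\mf A$-monodromy and unipotent $\mf B$-monodromy. The chains are built from the kernels of Enriquez \cite{En14}. For $h\ge2$, only the denominators $s_S-1$ are needed. We do not determine the relations between chains for $h\ge2$.

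The proof filters the integrands by the loop number and the rank of the graphs that describe their poles. In Section \ref{sec:3} we embed the graded pieces in spaces of rational functions attached to connected graphs. On these spaces, $\nabla_i$ becomes the genus-zero operator. The usual comparison with logarithmic forms \cite{De70,ESV92} does not suffice at this point, since we must lift the primitives back to the surface. We show in Section \ref{sec:2} that the primitives can be chosen to have connected graphs as well, and we lift them in Section \ref{sec:4}.

The filtration by rank and the basis of disjoint unions of lines appear, for the affine line, in \cite{BDSHK20}; see also \cite{Ar69,BV99}. Explicit genus-zero reductions for products of cycles are given in \cite{HTZ19}. Logarithmic forms on elliptic configuration spaces were described in \cite{BL11,LV12}. Twisted cohomology with one integration variable was studied in \cite{MW12,PRR25}. For $h\ge2$, quadratic identities between Enriquez kernels were obtained in \cite{DS24,BBILM24}, and cyclic products of Szeg\H o kernels were decomposed in \cite{DS25b}.

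We write $[n]=\{1,\dots,n\}$. Our exponents $s_{ij}$ are the negatives of those in \cite{RSZ23,Zh24}.

\section{Graphs and rational functions}\label{sec:2}

This section contains the genus-zero statements that we need.

\subsection{Graphs}

A \emph{graph} $\Gamma$ on a finite set $B$ is a finite family of oriented edges $i\to j$, with $i\ne j$ in $B$. Multiple edges are allowed. We put
$$
z_e=z_j-z_i\quad\text{for } e=(i\to j)\,,\qquad p_\Gamma=\prod_{e\in\Gamma}z_e^{-1}\,.
$$
The \emph{rank} $r(\Gamma)$ is $|B|$ minus the number of connected components. The \emph{loop number} $m(\Gamma)$ is the number of edges minus the rank. The pair $(m(\Gamma),r(\Gamma))$ is the \emph{type} of $\Gamma$, and types are ordered lexicographically. Deleting an edge lowers one of the two numbers by $1$ and preserves the other.

Let $R_m(B)$ be the $\mb Q$-span of the functions $p_\Gamma$, where $\Gamma$ is a \emph{connected} graph on $B$ with loop number $m$. Its elements are translation invariant and homogeneous of degree $1-|B|-m$. For $|B|=1$, we have $R_0(B)=\mb Q$ and $R_m(B)=0$ for $m>0$.

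\subsection{Lines}

A \emph{line} on $B$ is a graph $i_1\to i_2\to\dots\to i_k$ which visits every vertex once. We identify it with the word $i_1\cdots i_k$. As in \cite[Sec.~4.1]{BDSHK20}, let $\mc L(n)$ be the set of graphs on $[n]$ in which every component is a line starting at its least vertex. The next lemma is well known (cf.\ \cite{Ar69,BV99,BDSHK20}).

\begin{lemma}\label{lem:lines}
Fix $i\in B$.
\begin{enumerate}[(a)]
\item If $U,V$ are disjoint words in $B\setminus\{i\}$, then $p_{iU}\,p_{iV}=\sum_W p_{iW}$, where $W$ runs over the shuffles of $U$ and $V$.
\item The space $R_0(B)$ is spanned by the $p_L$, where $L$ is a line on $B$ starting at $i$.
\item The functions $\prod_{e\in L}z_e^{-m_e-1}$, with $L$ as in (b) and $m_e\ge0$, are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $p_{ia}p_{ib}=p_{iab}+p_{iba}$. For $U=aU'$ and $V=bV'$, this gives
$$
p_{iU}\,p_{iV}=p_{ia}\,(p_{aU'}\,p_{aV})+p_{ib}\,(p_{bU}\,p_{bV'})\,,
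$$
and (a) follows by induction. For (b), orient a tree away from $i$. By induction each branch at $i$ is a combination of lines, and we merge the branches using (a).

In (c), each function is $(z_a-z_i)^{-m-1}$ times a function of the same kind for a line on $B\setminus\{i\}$ starting at $a$. The claim follows by induction from the uniqueness of partial fractions in $z_i$.
\end{proof}

\subsection{Connected primitives}

Let $\mb K$ be a commutative $\mb Q$-algebra with elements $s_{ij}=s_{ji}$. The operators
$$
\nabla^B_i=\partial_i+\sum_{j\in B\setminus\{i\}}\frac{s_{ij}}{z_{ij}}\,,\qquad i\in B\,,
$$
commute with each other. They send $\mb K\otimes R_{m-1}(B)$ to $\mb K\otimes R_m(B)$.

\begin{proposition}\label{prop:conn}
Let $m\ge1$. Assume that $s_S-m'$ is invertible in $\mb K$ for all $S\subset B$ and $1\le m'\le m$. Then
$$
\mb K\otimes R_m(B)=\sum_{i\in B}\nabla_i^B\bigl(\mb K\otimes R_{m-1}(B)\bigr)\,.
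$$
\end{proposition}

\begin{proof}
We use induction on $|B|$, the case $|B|=1$ being trivial. Denote the right-hand side by $M$. For $S\subset B$, put $\partial_S=\sum_{k\in S}\partial_k$ and
$$
\nabla^B_S=\sum_{k\in S}\nabla_k^B=\partial_S+\sum_{k\in S,\ l\in B\setminus S}\frac{s_{kl}}{z_{kl}}\,.
$$

Let $\Gamma$ be connected with loop number $m$, and choose a spanning tree $T\subset\Gamma$. For $e=(i\to j)\in T$, let $S_e$ be the component of $T\setminus e$ containing $j$. The $z_e$, $e\in T$, are coordinates modulo translations, and $\partial_{S_e}=\partial/\partial z_e$. Moreover,
$$
z_{kl}=\sum_{e\in T}(1_{k\in S_e}-1_{l\in S_e})\,z_e\,.
$$
These facts and Euler's formula give
\begin{equation}\label{eq:euler}
\sum_{e\in T}\nabla^B_{S_e}(z_e\,p_\Gamma)=(s_B-m)\,p_\Gamma\,.
\end{equation}
It remains to show that each summand lies in $M$. Since $z_ep_\Gamma=p_{\Gamma\setminus e}$, this is clear if $\Gamma\setminus e$ is connected.

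Otherwise, put $S=S_e$. Then $p_{\Gamma\setminus e}=\varphi'\varphi''$, where $\varphi'\in R_{m'}(S)$, $\varphi''\in R_{m''}(B\setminus S)$ and $m'+m''=m$. On translation invariant functions we have $\nabla^B_S=-\nabla^B_{B\setminus S}$, so we may assume that $m'\ge1$. By induction, $\varphi'=\sum_{k\in S}\nabla_k^S\psi_k$ with $\psi_k\in\mb K\otimes R_{m'-1}(S)$. Put
$$
\theta_k=\psi_k\varphi''\,,\qquad \xi_k=\sum_{l\in B\setminus S}\frac{s_{kl}}{z_{kl}}\,\theta_k\,.
$$
Then $\varphi'\varphi''=\sum_{k\in S}(\nabla^B_k\theta_k-\xi_k)$. Since the operators commute,
\begin{equation}\label{eq:bridge}
\nabla^B_S(\varphi'\varphi'')=\sum_{k\in S}\bigl(\nabla^B_k(\nabla^B_S\theta_k)-\nabla^B_S\xi_k\bigr)\,.
\end{equation}
We have $\partial_S\theta_k=0$. Hence both $\nabla^B_S\theta_k$ and $\xi_k$ arise from $\theta_k$ by adding one edge between $S$ and its complement. They belong to $\mb K\otimes R_{m-1}(B)$, so \eqref{eq:bridge} lies in $M$.
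\end{proof}

Taking all $s_{ij}=0$ and using Lemma \ref{lem:lines}, we recover the following special case of \cite{BV99}.

\begin{corollary}\label{cor:Rm}
For $m\ge1$, we have $R_m(B)=\sum_i\partial_iR_{m-1}(B)$. The functions of Lemma \ref{lem:lines}(c) with $\sum_em_e=m$ form a basis of $R_m(B)$.
\end{corollary}

\section{Unipotent forms and their symbols}\label{sec:3}

Let $X$ be a compact Riemann surface of genus $h\ge1$, with canonical generators $\mf A_J,\mf B_J$ of its fundamental group. The quotient $G$ of $\pi_1(X)$ by the normal closure of the $\mf A_J$ is free on $\mf B_1,\dots,\mf B_h$. Let $\tX\to X$ be the covering with group $G$, and let $K$ denote the canonical bundle.

\subsection{Unipotent sections}

A vector in a representation of $G^k$ is \emph{unipotent} if it is killed by a power of the augmentation ideal. Such a vector generates a finite-dimensional subrepresentation. Let $\Pol(G^k)=\Pol(G)^{\otimes k}$ be the algebra of matrix coefficients of finite-dimensional unipotent representations of $G^k$. This class of functions is stable under substituting products and inverses for the arguments.

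We denote by $\mc H^j$ the space of unipotent holomorphic sections of $K^j$ on $\tX$.

\begin{lemma}\label{lem:hol}
\begin{enumerate}[(a)]
\item We have $\mc H^0=\mb C$. If $h=1$, then $\mc H^j=\mb C\,(dz)^j$ for all $j$. If $h\ge2$, then $\mc H^j=0$ for $j<0$.
\item The space of unipotent holomorphic sections of $K^{j_1}\boxtimes\dots\boxtimes K^{j_k}$ on $\tX^k$ is $\mc H^{j_1}\otimes\dots\otimes\mc H^{j_k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero space of unipotent vectors, stable under $G$, contains a nonzero invariant. Suppose that the class of $\varphi$ in $\mc H^0/\mb C$ is invariant. Then $d\varphi$ is a holomorphic form on $X$ with zero $\mf A$-periods, so $d\varphi=0$. Hence $\mc H^0=\mb C$. The rest of (a) holds because $K$ is trivial for $h=1$, while $H^0(X,K^j)=0$ for $h\ge2$ and $j<0$.

Let $\mc H^j_N$ be the subspace killed by the $N$-th power of the augmentation ideal. The map $\alpha\mapsto(\mf B_J^*\alpha-\alpha)_J$ sends it to $(\mc H^j_{N-1})^h$ with kernel $H^0(X,K^j)$. Thus $\mc H_N^j$ is finite-dimensional. A section as in (b) belongs to one of these spaces in each variable separately, so it lies in their tensor product.
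\end{proof}

\subsection{Enriquez kernels}\label{sec:enr}

We use the following result of Enriquez \cite{En14}, in the normalization of \cite{DS25a}. For each word $I$ in the letters $1,\dots,h$ and each letter $J$, there is a meromorphic section $g^I{}_J(x,y)$ of $K\boxtimes\mc O$ on $\tX^2$. It is unipotent, and it has at most simple poles, located at $x\in Gy$. For the empty word it is the normalized holomorphic differential $\omega_J(x)$. Finally, the series $\mathsf K_J=\sum_Ig^I{}_J\,\beta_I$ in noncommuting variables $\beta_1,\dots,\beta_h$ satisfies
\begin{equation}\label{eq:enr}
\mathsf K_J(\gamma x,y)=\mu(\gamma)\,\mathsf K_J(x,y)\,,\qquad \operatorname{Res}_{x=y}\mathsf K_J(x,y)=\beta_J\,,
\end{equation}
where $\mu$ is the homomorphism given by $\mu(\mf B_J)=\exp(-2\pi\mathrm i\,\beta_J)$.

Write $\mu=\sum_I\mu_I\beta_I$. Since $G$ is free, $\mu$ identifies its completed group algebra with the algebra of noncommutative power series. Hence the $\mu_I$ form a basis of $\Pol(G)$. Define $\chi_P$, linearly in $P\in\Pol(G)$, by $\chi_{\mu_I}=g^{I1}{}_1$. Then \eqref{eq:enr} gives
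\begin{equation}\label{eq:chi}
\operatorname{Res}_{x=\gamma y}\chi_P(x,y)=P(\gamma)\,,\qquad\gamma\in G\,.
\end{equation}
For the constant function $P=1$, we write $\chi$ instead of $\chi_P$.

\begin{remark}\label{rem:H1}
The space $\mc H^1$ is spanned by the $\omega_J$ and the traceless parts
$$
g^{IM}{}_J-h^{-1}\delta^M_J\textstyle\sum_Lg^{IL}{}_L\,.
$$
Indeed, these have no poles by \eqref{eq:enr}, and so do not depend on $y$ by Lemma \ref{lem:hol}. Conversely, let $\alpha\in\mc H^1_{N+1}$ with $N\ge1$. Its $N$-fold differences under the $\mf B_J$ are combinations of the $\omega_J$. By \eqref{eq:enr}, we can cancel them by subtracting a sum $\sum_{|I|=N}c_I^J\,g^I{}_J(x,y)$. The $(N-1)$-fold differences of the result are forms on $X$ with at most one simple pole. The residue theorem gives $\sum_Jc^J_{I'J}=0$ for all $I'$. Thus the sum is a combination of traceless parts, and we conclude by induction on $N$.
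\end{remark}

\subsection{Integrands}\label{sec:int}

We say that $i$ and $j$ \emph{collide} at $(x_1,\dots,x_n)\in\tX^n$ if $x_i\in Gx_j$.

\begin{definition}\label{def:W}
An \emph{integrand} is a unipotent meromorphic section of $K^{\boxtimes n}$ on $\tX^n$ which is holomorphic wherever no two distinct indices collide. We denote the space of integrands by $\mc W$. The space $\mc W_i$ is defined in the same way, with $\mc O$ in place of the $i$-th factor $K$.
\end{definition}

For variables indexed by $B\subset[n]$, we write $\mc W(B)$ and $\mc W_i(B)$. The space $\mc W$ contains all products of the kernels $g^I{}_J(x_i,x_j)$, their differentials in $x_j$, and cyclic products of Szeg\H o kernels, provided that each variable has form degree one.

Let $\mb K$ be a commutative $\mb C$-algebra. Fix $s_{ij}=s_{ji}\in\mb K$ and $\ell_i\in\mb K\otimes\mc H^1$, and let $d_i$ be the differential in $x_i$. The \emph{Koba--Nielsen derivatives} are the maps
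\begin{equation}\label{eq:nabla}
\nabla_i=d_i+\ell_i(x_i)+\sum_{j\ne i}s_{ij}\,\chi(x_i,x_j)\colon\ \mb K\otimes\mc W_i\to\mb K\otimes\mc W\,.
\end{equation}
To explain the name, let $E$ be the prime form. By \cite[Thm.~1]{DS25a},
$$
\chi(x,y)-\chi(x,y')=d_x\log\bigl(E(x,y)/E(x,y')\bigr)\,.
$$
So, under momentum conservation $\sum_{j\ne i}s_{ij}=0$, the operator \eqref{eq:nabla} is the conjugate of $d_i$ by the chiral Koba--Nielsen factor $\prod_{i<j}E(x_i,x_j)^{s_{ij}}\exp(\sum_i\int^{x_i}\ell_i)$.

\subsection{Filtration by type}

Near a point of $\tX^n$, we use local coordinates $z_1,\dots,z_n$ such that $z_i$ and $z_j$ come from the same coordinate on $X$ whenever $i$ and $j$ collide at that point. We identify a form with its coefficient in these coordinates.

Let $\fil^{m,r}\mc W$ be the space of all $f\in\mc W$ which, near every point, can be written as
\begin{equation}\label{eq:local}
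f=\sum_\Gamma a_\Gamma(z)\,p_\Gamma(z)\,.
\end{equation}
Here the $a_\Gamma$ are holomorphic, the edges of $\Gamma$ join colliding indices, and $\Gamma$ has type at most $(m,r)$. A change of coordinates multiplies $p_\Gamma$ by a unit. Hence the definition does not depend on the coordinates, and $\fil^{m,r}\mc W$ is stable under $G^n$. We filter $\mc W_i$ in the same way, and we put
$$
\fil^m=\fil^{m,n-1}\,,\qquad \fil^{m,-1}=\fil^{m-1}\,,\qquad \fil^{-1}=0\,.
$$
The filtration is exhaustive. Indeed, $f$ generates a finite-dimensional representation, and the divisors $x_i=\gamma x_j$ form finitely many orbits, so the pole orders of $f$ are bounded.

\subsection{Symbols}\label{sec:sym}

Let $f\in\fil^{m,r}\mc W$, and let $\pi$ be a partition of $[n]$ into $n-r$ blocks. Let $\Delta_\pi\cong\tX^\pi$ be the diagonal on which $x_i=x_j$ for $i,j$ in the same block. Take a presentation \eqref{eq:local} near any point of $\Delta_\pi$. For nearby $w\in\Delta_\pi$ at which different blocks do not collide, and for generic $y\in\mb C^n$, we claim that
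\begin{equation}\label{eq:lc}
\lc_\pi(f):=\lim_{\eps\to0}\eps^{m+r}f(w+\eps y)={\sum_\Gamma}'\,a_\Gamma(w)\,p_\Gamma(y)\,.
\end{equation}
The sum is over the graphs with loop number $m$ whose components are the blocks of $\pi$.

To see this, let $\Gamma_\pi\subset\Gamma$ consist of the edges inside the blocks. The pole of $p_\Gamma(w+\eps y)$ in $\eps$ has order $m(\Gamma_\pi)+r(\Gamma_\pi)$. We have $m(\Gamma_\pi)\le m$ and $r(\Gamma_\pi)\le r$. If both are equalities, then $\Gamma=\Gamma_\pi$, since a further edge would raise the type above $(m,r)$. This proves \eqref{eq:lc}.

By \eqref{eq:lc}, $\lc_\pi(f)$ does not depend on the presentation and extends holomorphically to all of $\Delta_\pi$. As a function of $y$, it lies in the direct sum of the spaces $\bigotimes_{B\in\pi}R_{m_B}(B)$ with $\sum_Bm_B=m$. In the variables of $B$, the form $f$ has degree $|B|$, while $R_{m_B}(B)$ is homogeneous of degree $1-|B|-m_B$. Therefore, under a change of coordinates, the component of $\lc_\pi(f)$ indexed by $(m_B)$ transforms as a section of $\boxtimes_BK^{1-m_B}$. This section is unipotent, because $\lc_\pi$ commutes with the subgroup $G^\pi\subset G^n$ preserving $\Delta_\pi$.

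To take the translates of $\Delta_\pi$ into account, put
$$
G_B=\{\gamma\in G^B\mid\gamma_{\min B}=1\}\,,\qquad\Pol_B=\Pol(G_B)\,.
$$
The \emph{$\pi$-symbol} $\sigma_\pi(f)$ is the function $\gamma\mapsto\lc_\pi(\gamma^*f)$ on $\prod_BG_B$. Since $f$ is unipotent, Lemma \ref{lem:hol}(b) gives
\begin{equation}\label{eq:symbol}
\sigma_\pi(f)\in\bigoplus_{\sum m_B=m}\ \bigotimes_{B\in\pi}\bigl(\Pol_B\otimes\,\mc H^{1-m_B}\otimes R_{m_B}(B)\bigr)\,.
\end{equation}
Symbols on $\mc W_i$ are defined in the same way. For the block containing $i$, the factor $\mc H^{1-m_B}$ is then replaced by $\mc H^{-m_B}$.

\begin{proposition}\label{prop:symbol}
An element $f\in\fil^{m,r}\mc W$ lies in $\fil^{m,r-1}\mc W$ if and only if $\sigma_\pi(f)=0$ for all partitions $\pi$ with $n-r$ blocks.
\end{proposition}

\begin{proof}
Necessity follows from \eqref{eq:lc}. Suppose that all symbols vanish. Since $G^n=(\prod_BG_B)\,G^\pi$, we have $\lc_\pi(\gamma^*f)=0$ for all $\gamma\in G^n$. So it is enough to work near a point where colliding indices have equal entries.

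In \eqref{eq:local}, group the graphs of type $(m,r)$ by their partition $\pi$ into components. We may assume that the $p_\Gamma$ in each group are linearly independent. By \eqref{eq:lc}, each coefficient $a_\Gamma$ then vanishes on $\Delta_\pi$. Hence it lies in the ideal generated by the $z_e$, $e\in\Gamma$. Finally, $z_ep_\Gamma=p_{\Gamma\setminus e}$, and $\Gamma\setminus e$ has smaller type.
\end{proof}

Symbols are multiplicative in the following sense. Let $f_B\in\fil^{m_B}\mc W(B)$ for $B\in\pi$, and put $m=\sum_Bm_B$. The local graphs of the product have all their edges inside the blocks. Hence $\prod_Bf_B\in\fil^{m,r}\mc W$, and
\begin{equation}\label{eq:product}
\sigma_\pi\Bigl(\prod_Bf_B\Bigr)=\bigotimes_B\sigma_{\{B\}}(f_B)\,,\qquad
\sigma_{\pi'}\Bigl(\prod_Bf_B\Bigr)=0\quad\text{for }\pi'\ne\pi\,.
\end{equation}

\section{Reduction to chains}\label{sec:4}

\subsection{Chains}

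Let $L$ be a line on $B$ starting at $i$, with a label $P_e\in\Pol(G)$ on each edge. Put
\begin{equation}\label{eq:chiL}
\chi_L=\prod_{e=(k\to l)\in L}\chi_{P_e}(x_l,x_k)\ \in\ \fil^0\mc W_i(B)\,.
\end{equation}
By \eqref{eq:chi}, its symbol is $\prod_eP_e(\gamma_l\gamma_k^{-1})\otimes1\otimes p_L$. The elements $\gamma_l\gamma_k^{-1}$ identify $G_B$ with $G^{|B|-1}$, and they identify $\Pol_B$ with $\bigotimes_e\Pol(G)$.

\begin{definition}\label{def:chain}
Fix bases of $\Pol(G)$ and $\mc H^1$. A \emph{chain} is a product
$$
\prod_L\alpha_L(x_{\min L})\,\chi_L
$$
over the components $L$ of a graph in $\mc L(n)$, where the forms $\alpha_L$ and the labels $P_e$ belong to the chosen bases. We denote the span of the chains by $\mc C$.
\end{definition}

By Section \ref{sec:enr} and Remark \ref{rem:H1}, chains are explicit expressions in the Enriquez kernels.

\begin{proposition}\label{prop:chains}
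The chains form a basis of $\fil^0\mc W$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:lines} and \eqref{eq:product}, the symbols of the chains with $r$ edges form a basis of the direct sum over $\pi$ of the spaces \eqref{eq:symbol} with $m=0$. Apply Proposition \ref{prop:symbol} and induction on $r$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $m\ge0$ and $i\in B$.
\begin{enumerate}[(a)]
\item Every element of $\Pol_B\otimes\,\mc H^{-m}\otimes R_m(B)$ is the symbol of an element of $\fil^m\mc W_i(B)$.
\item Every element of $\Pol_B\otimes\,\mc H^{1-m}\otimes R_m(B)$ is the symbol of an element of $\fil^m\mc W(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m=0$, claim (a) follows from \eqref{eq:chiL}, Lemma \ref{lem:lines}(b) and $\mc H^0=\mb C$. Let $m\ge1$. If $h\ge2$, there is nothing to prove, since $\mc H^{-m}=0$. If $h=1$, we have a global coordinate vector field. Differentiate the factor $\chi_{P_e}$ of \eqref{eq:chiL} $m_e$ times in its first argument, where $\sum_em_e=m$. By Corollary \ref{cor:Rm}, the symbols of the resulting products span.

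For $m=0$, claim (b) was shown in the proof of Proposition \ref{prop:chains}. For $m\ge1$, note that $d_j$ maps $\fil^{m-1}\mc W_j(B)$ to $\fil^m\mc W(B)$. By \eqref{eq:lc}, it acts on symbols as $\partial/\partial y_j$. So (b) follows from (a) and Corollary \ref{cor:Rm}.
\end{proof}

\subsection{The reduction theorem}

We call the exponents $s_{ij}\in\mb K$ \emph{nonresonant} if the elements \eqref{eq:den} are invertible for all $S\subset[n]$. This is required for all $m\ge1$ when $h=1$, and only for $m=1$ when $h\ge2$. For example, all sufficiently small complex exponents are nonresonant.

\begin{lemma}\label{lem:step}
Assume that the exponents are nonresonant, and let $f\in\mb K\otimes\fil^{m,r}\mc W$ with $m\ge1$. Then there are $\theta_i\in\mb K\otimes\fil^{m-1}\mc W_i$ such that
$$
f-\sum_i\nabla_i\theta_i\in\mb K\otimes\fil^{m,r-1}\mc W\,.
$$
\end{lemma}

\begin{proof}
We omit $\mb K$ from the notation. Fix $\pi$ and a decomposable tensor $\bigotimes_Bt_B$ in one summand of \eqref{eq:symbol}. We will find $\theta_i$ such that $\sum_i\nabla_i\theta_i$ lies in $\fil^{m,r}\mc W$, has this tensor as its $\pi$-symbol, and has no other nonzero symbols. By linearity and Proposition \ref{prop:symbol}, this suffices.

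Choose a block $B$ with $m_B\ge1$, and write $t_B=P\otimes\alpha\otimes\varphi$. If $h\ge2$, we may assume that $m_B=1$, since otherwise $\alpha=0$. So Proposition \ref{prop:conn} applies in every genus, and
$$
\varphi=\sum_{i\in B}\nabla_i^B\psi_i\,,\qquad\psi_i\in R_{m_B-1}(B)\,.
$$
By Lemma \ref{lem:lift}, there are $u_i\in\fil^{m_B-1}\mc W_i(B)$ with symbols $P\otimes\alpha\otimes\psi_i$. For the other blocks $B'$, there are $f_{B'}\in\fil^{m_{B'}}\mc W(B')$ with symbols $t_{B'}$. Put
$$
\theta_i=u_i\prod_{B'\ne B}f_{B'}\quad\text{for } i\in B\,,\qquad\theta_i=0\quad\text{for } i\notin B\,.
$$

The local graphs of $\theta_i$ have loop number at most $m-1$, and their edges lie inside the blocks. Multiplication by $\ell_i(x_i)$ adds no edge. For $j\notin B$, multiplication by $\chi(x_i,x_j)$ adds at most one edge, and this edge joins different components. All these terms of $\nabla_i\theta_i$ therefore lie in $\fil^{m-1}\mc W$.

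The remaining terms are
$$
\Bigl(d_iu_i+\sum_{j\in B\setminus\{i\}}s_{ij}\,\chi(x_i,x_j)\,u_i\Bigr)\prod_{B'\ne B}f_{B'}\,.
$$
The first factor lies in $\fil^{m_B}\mc W(B)$. Since $\chi$ has residue $1$ at all of its poles, the symbol of this factor is $P\otimes\alpha\otimes\nabla_i^B\psi_i$. Summing over $i$ and using \eqref{eq:product}, we obtain the required symbols.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ have genus $h\ge1$, and let the exponents be nonresonant. Then every integrand is a combination of chains modulo Koba--Nielsen derivatives:
$$
\mb K\otimes\mc W=\mb K\otimes\mc C+\sum_{i=1}^n\nabla_i(\mb K\otimes\mc W_i)\,.
$$
\end{theorem}

\begin{proof}
The filtration is exhaustive, and each of its terms has finitely many predecessors. Repeated use of Lemma \ref{lem:step} reduces any integrand to $\mb K\otimes\fil^0\mc W$. This space is $\mb K\otimes\mc C$ by Proposition \ref{prop:chains}.
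\end{proof}

\section{The chain basis in genus one}\label{sec:5}

\subsection{The algebra of integrands}

Now let $\tX=\mb C/\mb Z$, with $u\in G=\mb Z$ acting by $z\mapsto z+u\tau$. We trivialize $K$ by $dz$, so that $\mc W_i=\mc W$ is an algebra of functions. We have $\Pol(G)=\mb C[v]$, where $v=-2\pi\mathrm i\,u$. The series \eqref{eq:F} satisfies the standard identities
\begin{align}
F(z+u\tau,\eta)&=e^{v\eta}F(z,\eta)\,,\label{eq:mon}\\
F(z,\eta)&=\frac{z+\eta}{z\eta}\exp\Bigl(\sum_{k\ge2}\frac{G_k}{k}\bigl(z^k+\eta^k-(z+\eta)^k\bigr)\Bigr)\,,\label{eq:laurent}
\end{align}
where the $G_k$ are the Eisenstein series, which vanish for odd $k$. In particular, for $k\ge1$ the function $g^{(k)}$ has residue $v^{k-1}/(k-1)!$ at $z=u\tau$. We take these monomials as the basis of $\Pol(G)$. The corresponding kernels $\chi_P$ are the $g^{(k)}(x-y)$.

Let $\Bbbk\subset\mb C$ be any subring containing $\mb Q[G_2,G_4,G_6]$. By \eqref{eq:laurent}, it contains the Laurent coefficients of all $g^{(k)}$ at $0$. Let $\mc A\subset\mc W$ be the $\Bbbk$-algebra generated by the functions $\partial^mg^{(k)}(z_{ij})$. We give such a generator \emph{weight} $m+k$, and denote by $\mc A_N$ the $\Bbbk$-span of the monomials of weight at most $N$.

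\begin{proposition}\label{prop:pbw}
The products
\begin{equation}\label{eq:pbw}
\prod_{e\in\Gamma}\partial^{m_e}g^{(k_e)}(z_e)\,,\qquad\Gamma\in\mc L(n)\,,\quad m_e\ge0\,,\quad k_e\ge1\,,
\end{equation}
form a $\mb C$-basis of $\mc W$. Those of weight at most $N$ form a $\Bbbk$-basis of $\mc A_N$.
\end{proposition}

\begin{proof}
Let $\Gamma$ have $r$ edges, and put $m=\sum_em_e$. Then \eqref{eq:pbw} lies in $\fil^{m,r}\mc W$, and its only nonzero symbol is
\begin{equation}\label{eq:pbwsym}
\prod_{e\in\Gamma}\frac{v_e^{k_e-1}}{(k_e-1)!}\cdot\frac{(-1)^{m_e}m_e!}{y_e^{m_e+1}}\,,
\end{equation}
where $v_e=v_j-v_i$ for $e=(i\to j)$. By Corollary \ref{cor:Rm} and Lemma \ref{lem:hol}, these symbols form bases of the spaces \eqref{eq:symbol}. The first claim follows from Proposition \ref{prop:symbol}.

Let $f\in\mc A_N\cap\fil^{m,r}\mc W$. For $w\in\Delta_\pi$, expand $f(w+\eps y+u\tau)$ factor by factor, using \eqref{eq:mon} and \eqref{eq:laurent}. In each term, the pole order in $\eps$ plus the degree in $v$ is at most $N$, because the corresponding bound holds for each generator. Thus $\sigma_\pi(f)$ has degree at most $N-m-r$ in $v$.

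The expansion also expresses $\sigma_\pi(f)$ as a combination of elements of $\mb Q(y)[v]$, whose coefficients are polynomials over $\Bbbk$ in the functions $\partial^ag^{(k)}(w_B-w_{B'})$. On the other hand, $\sigma_\pi(f)$ does not depend on $w$, by Lemma \ref{lem:hol}. So we may replace each coefficient by the constant term of its iterated Laurent expansion at $w=0$, which lies in $\Bbbk$. Hence $\sigma_\pi(f)$ is a $\Bbbk$-linear combination of the symbols \eqref{eq:pbwsym} of products of weight at most $N$. Subtract these products from $f$ and use induction on $(m,r)$.
\end{proof}

The chains are the products \eqref{eq:pbw} with all $m_e=0$. We write them as $g_\Gamma$, regarding the labels $k_e$ as part of $\Gamma$. Let $\mc C_N$ be the $\Bbbk$-span of the chains of weight at most $N$. The proof above shows that $\mc C_N=\mc A_N\cap\fil^0\mc W$.

Up to sign, every chain is a Laurent coefficient of a series \eqref{eq:series}. Indeed, we can concatenate its lines, starting with the one through $1$, and put $g^{(0)}=1$ on the new edges. Conversely, all Laurent coefficients of \eqref{eq:series} lie in $\fil^0\mc W$, so they are combinations of chains.

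\begin{remark}\label{rem:fay}
It follows that all algebraic relations in $\mc A$ come from the Fay identity
$$
F(z,\eta)F(z',\eta')=F(z,\eta+\eta')F(z'-z,\eta')+F(z',\eta+\eta')F(z-z',\eta)\,,
$$
the parity relation $F(-z,-\eta)=-F(z,\eta)$, their derivatives, and their limits at $z=z'$. Indeed, these identities replace two factors involving a given vertex by at most one. Apply this at the vertex $1$ until at most one factor involves it, and set that factor aside. Continue at its other end, or at the least unused vertex if there is no such factor. The process ends in the products \eqref{eq:pbw}, which are independent.
\end{remark}

\subsection{Open and closed strings}

The translations $z_i\mapsto z_i+\tau$ are locally unipotent automorphisms of $\mc W$. Hence there are commuting, locally nilpotent derivations $D_i$ with $f(z+u\tau)=\exp(\sum_iv_iD_i)f(z)$. They preserve each $\fil^{m,r}\mc W$, and $D_ig^{(k)}(z_{ij})=g^{(k-1)}(z_{ij})$ by \eqref{eq:mon}. To treat all settings together, we add a parameter $c$ to \eqref{eq:nabla0}:
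\begin{equation}\label{eq:nabla1}
\nabla_i=\partial_i+cD_i+\ell_i+\sum_{j\ne i}s_{ij}\,g^{(1)}(z_{ij})\,.
\end{equation}

\begin{theorem}\label{thm:one}
Let $\mb K$ be a commutative $\Bbbk$-algebra containing $c$, $\ell_i$ and $s_{ij}$, in which the elements \eqref{eq:den} are invertible. Then, for every $N$,
$$
\mb K\otimes_\Bbbk\mc A_N=\mb K\otimes_\Bbbk\mc C_N+\sum_{i=1}^n\nabla_i(\mb K\otimes_\Bbbk\mc A_{N-1})\,.
$$
\end{theorem}

\begin{proof}
The operator $\nabla_i$ raises the weight by at most one, which gives one inclusion. For the other, we repeat the proof of Lemma \ref{lem:step} for $f\in\mc A_N\cap\fil^{m,r}\mc W$ with $m\ge1$. Its symbols are defined over $\Bbbk$ and have degree at most $N-m-r$ in $v$. By \eqref{eq:pbwsym}, we can take the $\theta_i$ to be $\mb K$-linear combinations of products \eqref{eq:pbw} of weight at most
$$
(m-1)+r+(N-m-r)=N-1\,.
$$
The new terms $cD_i\theta_i$ lie in $\fil^{m-1}$, so they do not affect the symbols. Induction on $(m,r)$ finishes the proof.
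\end{proof}

The doubly periodic setting is reached through the algebra homomorphism
$$
\rho(f)=\exp\Bigl(2\pi\mathrm i\sum_j\frac{\im z_j}{\im\tau}D_j\Bigr)f\,,\qquad
\rho\bigl(g^{(k)}(z_{ij})\bigr)=f^{(k)}(z_{ij})\,.
$$
With $c=\pi/\im\tau$, it satisfies
\begin{equation}\label{eq:rho}
\partial_i\circ\rho=\rho\circ(\partial_i+cD_i)\,,\qquad\bar\partial_i\circ\rho=-c\,\rho\circ D_i\,.
\end{equation}
So, for $\ell_i=0$, the map $\rho$ turns \eqref{eq:nabla1} into $\partial_i+\sum_js_{ij}f^{(1)}(z_{ij})$. If we put $c=0$ in \eqref{eq:nabla1} instead, we get the same operator with the real derivative $\partial_i+\bar\partial_i$. Thus Theorem \ref{thm:one} proves the conjecture of \cite{MS20a,MS20b}, with either convention for the derivative.

For closed strings, the Koba--Nielsen factor is
$$
\mc I=\prod_{i<j}\Bigl(|\vartheta(z_{ij})|^2\,e^{-2\pi(\im z_{ij})^2/\im\tau}\Bigr)^{s_{ij}}\,.
$$
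Let $\mc B$ be the $\mb C$-algebra generated by the $f^{(k)}(z_{ij})$, their derivatives and their complex conjugates. The following is the conjecture of \cite{GKS20}.

\begin{corollary}\label{cor:closed}
Let $s_{ij}\in\mb C$, and assume that no $s_S$ is a positive integer. Then $\mc B$ is spanned by the products $\rho(g_\Gamma)\,\overline{\rho(g_{\Gamma'})}$ of two chains, together with the total derivatives $\mc I^{-1}\partial_i(\mc I\psi)$ and $\mc I^{-1}\bar\partial_i(\mc I\psi)$ for $\psi\in\mc B$.
\end{corollary}

\begin{proof}
By \eqref{eq:rho}, $\mc B$ is spanned by the functions $\langle f,f'\rangle=\rho(f)\overline{\rho(f')}$ with $f,f'\in\mc W$, and
$$
\mc I^{-1}\partial_i\bigl(\mc I\,\langle\theta,f'\rangle\bigr)=\langle\nabla_i\theta,f'\rangle-c\,\langle\theta,D_if'\rangle\,.
$$
Let $f\in\fil^{m,r}\mc W$ with $m\ge1$, and take $\theta_i$ as in the proof of Theorem \ref{thm:one}. Modulo total derivatives,
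$$
\langle f,f'\rangle\equiv\Bigl\langle f-\sum_i\nabla_i\theta_i\,,f'\Bigr\rangle+c\sum_i\langle\theta_i,D_if'\rangle\,.
$$
All first arguments on the right lie in $\fil^{m,r-1}\mc W$. By induction, we may assume that $f\in\mc C$. Now reduce the second argument in the same way, using $\bar\partial_i$. This changes the first argument only by the operators $D_i$, and they preserve $\mc C=\fil^0\mc W$.
\end{proof}

\subsection{Relations between chains}

In this subsection $\Bbbk=\mb C$, and $\mb K$ is the field of rational functions in independent variables $s_{ij}$, $i<j$. We fix $c,\ell_i\in\mb C$ with $\sum_i\ell_i=0$. The operators \eqref{eq:nabla1} commute, since $\partial g^{(1)}$ is even and $D_ig^{(1)}(z_{ji})=-1$. Their sum vanishes on $\mc A$.

Let $B$ be a component of $\Gamma$. Both $\sum_{i\in B}\partial_i$ and $\sum_{i\in B}D_i$ kill $g_\Gamma$. This gives the \emph{block relation}
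\begin{equation}\label{eq:block}
\sum_{i\in B}\nabla_i\,g_\Gamma=\Bigl(\sum_{i\in B}\ell_i+\sum_{i\in B,\ j\notin B}s_{ij}\,g^{(1)}(z_{ij})\Bigr)g_\Gamma\,.
\end{equation}
Each monomial on the right has loop number zero. So \eqref{eq:block} lies in $\mb K\otimes\mc C_{N}$ if $g_\Gamma$ has weight $N-1$.

Given a chain, let $k_j$ be the label of the edge entering the vertex $j$. Write its line through $1$ as a word $1W$. Cut $W$ before each letter which is smaller than all earlier letters of $W$. We get
\begin{equation}\label{eq:lyndon}
W=U_1U_2\cdots U_p\,,
\end{equation}
where each $U_a$ begins with its least letter $b_a$, and $b_1>b_2>\dots>b_p$.

\begin{definition}\label{def:reduced}
A chain is \emph{reduced} if $k_{b_a}\ge2$ for all $a=1,\dots,p$.
\end{definition}

The next proof uses the triangularity of shuffles with respect to Lyndon words \cite{Ra79}.

\begin{lemma}\label{lem:reduced}
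The space $\mb K\otimes\mc C_N$ is spanned by the reduced chains of weight at most $N$ and the elements \eqref{eq:block} with $g_\Gamma$ of weight at most $N-1$.
\end{lemma}

\begin{proof}
Let $g_\Gamma$ be a non-reduced chain of weight $N$. Choose a factor $U=U_a$ in \eqref{eq:lyndon} whose first letter $b$ has $k_b=1$. Delete $U$ from $W$, leaving a word $W'$, and make $U$ a separate line. Keep the labels $k_j$ for $j\ne b$. This gives a chain $g_{\Gamma'}$ of weight $N-1$. We assign to $\Gamma$ the block relation for $\Gamma'$ and its component $U$.

Expand these relations in chains. Let $M(s)$ be the square matrix of the coefficients of the non-reduced chains of weight $N$. The $\ell_i$ do not contribute to it. By induction on $N$, it suffices to show that $\det M(s)\ne0$.

Put $s_{1i}=\lambda^i$ for $i>1$, and $s_{ij}=0$ for $i,j>1$. Divide the row of $\Gamma$ by $\lambda^b$ and let $\lambda\to0$. Since $b$ is the least letter of $U$, the row tends to the corresponding coefficients of
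\begin{equation}\label{eq:lead}
g^{(1)}(z_{b1})\,g_{\Gamma'}\,.
\end{equation}
We will show that the limit matrix is unitriangular. Order the chains first by the number of edges. Among chains with the same components, compare the words $W$ lexicographically. For equal words, compare the labels lexicographically, reading from the end of $W$.

Modulo chains with fewer edges, the expansion of \eqref{eq:lead} is determined by its symbol. The lines not through $1$ are the same as in $\Gamma$. On the block containing $1$, the symbol is $p_{1W'}\,p_{1U}\,Q(v)$ for a polynomial $Q$. By Lemma \ref{lem:lines}(a), it is the sum of $p_{1V}\,Q(v)$ over the shuffles $V$ of $W'$ and $U$.

The largest shuffle is found by always taking the larger of the two available letters. The letters of $U_1,\dots,U_{a-1}$ exceed $b$, and the letters of $U$ exceed $b_{a+1}$ if $a<p$. So the largest shuffle is $W$, and it occurs once.

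For a letter $j$ of $W$, put $t_j=v_j-v_{j'}$, where $j'$ precedes $j$ in $1W$. The polynomial in the symbol of the line $1W$ of $g_\Gamma$ is $\prod_jt_j^{k_j-1}/(k_j-1)!$. If $a=p$, it equals $Q$. If $a<p$, put $d=b_{a+1}$. Then $Q$ is obtained from it by substituting $t_d+\sum_{j\in U}t_j$ for $t_d$. Every new monomial has a lower power of $t_d$ and the same powers of the later variables. Thus \eqref{eq:lead} is $g_\Gamma$ plus a combination of smaller chains.
\end{proof}

\begin{theorem}\label{thm:basis}
The space $\mb K\otimes\mc A$ is a free module over the polynomial ring $\mb K[\nabla_2,\dots,\nabla_n]$, with the reduced chains as a basis. Consequently:
\begin{enumerate}[(a)]
\item the reduced chains form a basis of $\mb K\otimes\mc A\big/\sum_i\nabla_i(\mb K\otimes\mc A)$, and their generating function by weight is \eqref{eq:count};
\item a linear combination of chains is a sum of Koba--Nielsen derivatives if and only if it is a linear combination of the block relations \eqref{eq:block}.
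\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:one}, Lemma \ref{lem:reduced} and induction on $N$, the space $\mb K\otimes\mc A_N$ is spanned by the elements
\begin{equation}\label{eq:free}
\nabla_2^{a_2}\cdots\nabla_n^{a_n}\,g_\Gamma\,,\qquad g_\Gamma\text{ reduced}\,,\quad\sum_ia_i+\sum_ek_e\le N\,.
\end{equation}
We compare their number with $\dim\mc A_N$.

A graph in $\mc L(j+1)$ arises from a unique graph in $\mc L(j)$. The vertex $j+1$ is either added as an isolated vertex or inserted right after one of the $j$ old vertices. We attach the labels of an edge to the vertex it enters. By Proposition \ref{prop:pbw}, the basis of $\mc A$ has the generating function
\begin{equation}\label{eq:hilb}
\prod_{j=1}^{n-1}\Bigl(1+\frac{jq}{(1-q)^2}\Bigr)\,.
\end{equation}
The new vertex is one of the letters $b_a$ exactly when it is inserted right after $1$, and the status of the old vertices does not change. So, for reduced chains, the $j$-th factor is $1+jq/(1-q)-q$. This gives \eqref{eq:count}.

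Dividing \eqref{eq:count} by $(1-q)^{n-1}$, we get \eqref{eq:hilb}. Therefore the spanning family \eqref{eq:free} has exactly $\dim\mc A_N$ members, and it is a basis. This proves freeness and (a). Claim (b) follows from (a) and Lemma \ref{lem:reduced}.
\end{proof}

\subsection{Examples}

Let $\ell_i=0$. We write $g^{(k)}_{ij}=g^{(k)}(z_{ij})$ and use $\equiv$ for equality modulo Koba--Nielsen derivatives.

For $n=2$, the reduced chains are the $g^{(k)}_{21}$ with $k\ne1$. The identity $\partial g^{(1)}=2g^{(2)}-(g^{(1)})^2-G_2$ turns $\nabla_1g^{(1)}_{12}\equiv0$ into
$$
(1-s_{12})\,\bigl(g^{(1)}_{12}\bigr)^2\equiv2g^{(2)}_{12}-G_2+c\,.
$$
This is one step of Lemma \ref{lem:step}, and it is the simplest case of the cycle formula of \cite{RSZ23}.

For $n=3$, the series \eqref{eq:count} is $1+q+3q^2+4q^3+\cdots$. The reduced chains of weight at most $2$ are
$$
1\,,\qquad g^{(1)}_{32}\,,\qquad g^{(2)}_{21}\,,\quad g^{(2)}_{31}\,,\quad g^{(2)}_{32}\,.
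$$
The block relations and the Fay identity give, for instance,
$$
(s_{12}+s_{13}+s_{23})\,g^{(1)}_{12}g^{(1)}_{13}\equiv s_{23}\bigl(g^{(2)}_{12}+g^{(2)}_{13}+g^{(2)}_{23}\bigr)\,.
$$
Thus the passage to reduced chains can introduce poles at $s=0$, whereas the reduction to chains in Theorem \ref{thm:one} is regular there.

\end{document}
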